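\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Colorings of the middle layers of the Hamming cube, one color at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB_d$ be the graph formed by the two middle layers of the $(2d-1)$-dimensional Hamming cube. For even $q$, Li, McKinley and Park found the asymptotic number and the typical structure of the proper $q$-colorings of $\cB_d$. We give a short proof of their results that uses no entropy. Each color gets its own container, and Bernoulli's inequality turns the total size of these containers into a bound on the number of colorings. The resulting estimate both produces a ground state and rules out large flaws. It does not depend on the parity of $q$, so it also settles the odd case.
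\end{abstract}

\maketitle

\section{Introduction}

Identify the vertices of the Hamming cube $Q_{2d-1}$ with the subsets of $\{1,\dots,2d-1\}$, and let $\cL_j$ be the layer of sets of size $j$. The graph $\cB_d$ induced on $V=\cL_{d-1}\cup\cL_d$ is $d$-regular and bipartite, with $N=2\binom{2d-1}{d}\sim 4^d/\sqrt{\pi d}$ vertices. All colorings below are proper, and $c_q(\cB_d)$ is the number of colorings with colors $1,\dots,q$. We fix $q\ge3$ and let $d\to\infty$. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Li, McKinley and Park \cite{LMP}]\label{thm:count}
For even $q\ge4$,
\[
c_q(\cB_d)=(q/2)^N\binom q{q/2}\exp\big((1+o(1))\Phi(q,d)\big),
\]
where
\[
\Phi(q,d)=N(1-2/q)^d+\tfrac12N(1-2/q)^{2d}\big(d(1-2/q)^{-2}-d-1\big).
\]
Moreover, $c_4(\cB_d)\sim 6\cdot2^N\exp\big(N2^{-d}+N2^{-2d}(3d-1)/2\big)$.
\end{thm}

In \cite{LMP} this is deduced from an expansion of $\ln c_q(\cB_d)$ to any fixed order. We prove that expansion too, with the same error term and for every $q\ge3$ (Theorem~\ref{thm:full}). For example, it gives
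\begin{equation}\label{eq:three}
c_3(\cB_d)\sim 6\cdot 2^{N/2}\exp\big(N2^{-d}\big).
\end{equation}

\medskip
\noindent\textit{History and background.}
The number of $q$-colorings of the whole cube was found asymptotically by Galvin \cite{G03} for $q=3$, by Kahn and Park \cite{KahnPark} for $q=4$, and by Jenssen and Keevash \cite{JK} for all $q$, confirming a conjecture of Engbers and Galvin \cite{EG}. Balogh, Garcia and Li \cite{BGL} counted the independent sets of $\cB_d$ and asked about its colorings.

The proof in \cite{LMP} has three parts. An entropy argument in the style of \cite{Kahn,EG}, run on a rotated copy of $\cB_d$, shows that most colorings are near a ground state. A second entropy argument, combined with Sapozhenko's graph containers \cite{Sap}, excludes large flaws. The cluster expansion then gives the count, following Jenssen and Perkins \cite{JP}. The first part requires $q$ to be even, and Dong and Park \cite{DP} record the odd case as open even for $q=3$. See \cite{Park} for a survey of these methods.

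We replace both entropy arguments by one elementary count. The closest precedent is due to Galvin \cite{G15}, who placed each color class of a regular graph in a container and applied the AM--GM inequality to the resulting lists of colors. That argument loses a factor $\exp(O(N\sqrt{\ln d/d}))$. What is new here is a local form of it, whose error is small compared with the cost of the flaw being counted. We quote only three standard results, all also used in \cite{LMP}: a bound on the number of connected sets, the Kruskal--Katona theorem, and the Koteck\'y--Preiss criterion. The container lemma that we need is proved in full.

\medskip
\noindent\textit{Notation.}
A \emph{partition} is an ordered pair $(A,B)$ of complementary, possibly empty, sets of colors. It is \emph{principal} if $|A|$ and $|B|$ differ by at most one. Given $(A,B)$, the \emph{home} $H_c$ of a color $c$ is $\cL_d$ if $c\in A$ and $\cL_{d-1}$ if $c\in B$. For a coloring $f$ put
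\[
X_c=X_c(f)=f^{-1}(c)\setminus H_c,\qquad X(f)=\bigcup_cX_c(f).
\]
We call $X(f)$ the \emph{flaw} of $f$ with respect to $(A,B)$. Set
\[
Z_0=\big(\lfloor q/2\rfloor\lceil q/2\rceil\big)^{N/2},\qquad \delta=1-\frac1{\lceil q/2\rceil}\in[1/2,1).
\]
A principal partition has exactly $Z_0$ colorings with empty flaw, so $c_q(\cB_d)\ge Z_0$.

A set of vertices is \emph{$j$-linked} if it becomes connected when its vertices at distance at most $j$ in $\cB_d$ are joined. The \emph{components} of a set are its maximal $2$-linked subsets. Let $T=T(q)$ be the least integer with $4\delta^T<1$. For even $q$, the next result is the second main theorem of \cite{LMP}.

\begin{thm}\label{thm:structure}
Let $q\ge3$. For all but an $e^{-\Omega(d)}$ fraction of the $q$-colorings $f$ of $\cB_d$, there is a principal partition for which every component of $X(f)$ has fewer than $T(q)$ vertices.
\end{thm}

\section{Overview of the proof}

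Write $N(Y)$ for the set of vertices with a neighbor in $Y$. If $Y$ lies in one layer, its \emph{closure} is $[Y]=\{v:N(v)\sub N(Y)\}$. The closure lies in the same layer, contains $Y$, is determined by $N(Y)$, and satisfies $N([Y])=N(Y)$. Given a partition and a coloring $f$, define
\[
t_c=|N(X_c)|-|[X_c]|,\qquad t(f)=\max_c t_c .
\]
Call $f$ \emph{tame} if $|[X_c]|\le N/4$ for every color $c$. Everything rests on the following estimate.

\begin{lem}[Main estimate]\label{lem:main}
Fix any partition, an integer $t\ge d$, and a set $U\sub V$ with $|U|\le d^5t$. The number of tame colorings $f$ with $t(f)=t$ and $N(X(f))\sub U$ is at most $Z_0\exp(-\Omega(t/\ln^2d))$.
\end{lem}

Here is the idea. Once $N(X_c)$ is known, the color $c$ is confined to $[X_c]\cup(H_c\setminus N(X_c))$, a set of size $N/2-t_c$. By Bernoulli's inequality, each unit of this deficit costs a constant factor in the number of colorings, however the sets belonging to different colors overlap. So the colors can be approximated separately, each as if we were counting independent sets.

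We apply Lemma~\ref{lem:main} twice, first with $U=V$ and then with $U$ a neighborhood of a large connected flaw. Say that $f$ is \emph{close} to a partition if its flaw has at most $N/(4d)$ vertices.

\begin{lem}[Step 1: ground states]\label{lem:ground}
With at most $Z_0e^{-N/d^3}$ exceptions, every coloring is close to exactly one partition, and that partition is principal.
\end{lem}

For a fixed principal partition, define the \emph{weight} of $X\sub V$ by
\[
\omega(X)=|\{f:X(f)=X\}|/Z_0 .
\]

\begin{lem}[Step 2: large flaws]\label{lem:flaws}
The $2$-linked sets $\gamma$ with $T\le|\gamma|\le N/(4d)$ have total weight $e^{-\Omega(d)}$.
\end{lem}

After these two steps only components of bounded size remain. The last step is therefore a cluster expansion with polymers of bounded size, whose convergence takes a few lines to check.

\medskip
\noindent\textit{Organization.}
Section~\ref{sec:prelim} contains the tools. Lemma~\ref{lem:main} is proved in Section~\ref{sec:main}, and Lemmas~\ref{lem:ground} and~\ref{lem:flaws} in Section~\ref{sec:steps}. Section~\ref{sec:polymer} treats the polymer model, and Sections~\ref{sec:count} and~\ref{sec:structure} deduce the theorems. Throughout, $d$ is sufficiently large. Implicit constants depend only on $q$, and on the fixed integers $m$, $r$, $K$ where this is indicated.

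\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Complementation is an automorphism of $\cB_d$ that exchanges the layers. Two vertices have at most one common neighbor. Hence each vertex has exactly $d^2$ other vertices within distance $2$, and it has at most $d^j$ others within distance $j$.

In a graph of maximum degree $\Delta$, a given vertex lies in at most $(e\Delta)^{m-1}$ connected sets of size $m$ (see \cite[\S2.3.4.4, Exercise 11]{Knuth}). Thus
\begin{equation}\label{eq:linked}
\text{a given vertex of $\cB_d$ lies in at most $(ed^j)^{m-1}$ $j$-linked sets of size $m$.}
\end{equation}
We also use the familiar fact that, for real $0<s\le u$,
\begin{equation}\label{eq:binom}
\text{a set of size at most $u$ has at most $(eu/s)^s$ subsets of size at most $s$.}
\end{equation}
Finally, if $Y$ lies in one layer, then by regularity
\begin{equation}\label{eq:edges}
\text{exactly $d(|N(Y)|-|Y|)$ edges join $N(Y)$ to $V\setminus Y$.}
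\end{equation}
In particular $|N(Y)|\ge|Y|$.

\subsection{Isoperimetry}
Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lovasz} says that if $Y\sub\cL_d$ and $|Y|=\binom xd$ for a real $x\ge d$, then $|N(Y)|\ge\binom x{d-1}=\frac d{x-d+1}|Y|$.

\begin{prop}\label{prop:iso}
Let $Y\sub V$.
\begin{itemize}
\item[(i)] If $Y$ lies in one layer and $|Y|\le N/4$, then $|Y|\le2d(|N(Y)|-|Y|)$.
\item[(ii)] If $|Y|\le d^4$, then $|N(Y)|\ge d|Y|/6$.
\item[(iii)] $|N(Y)|\ge d|Y|-|Y|^2$.
\end{itemize}
\end{prop}

\begin{proof}
For (i) and (ii) we may assume $\emptyset\ne Y\sub\cL_d$, by symmetry and because subsets of different layers have disjoint neighborhoods. Write $|Y|=\binom xd$. In (i) we have $x\le2d-3/2$, since
\[
\binom{2d-3/2}{d}=\frac N2\prod_{j=d}^{2d-1}\Big(1-\frac1{2j}\Big)\ge\frac N4 .
\]
So $|N(Y)|/|Y|\ge d/(d-1/2)\ge1+1/(2d)$. In (ii) we have $x\le d+5$, since $\binom{d+5}{d}\ge d^4$. Part (iii) holds because two vertices have at most one common neighbor.
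\end{proof}

By (i), a tame coloring with $t(f)=t$ satisfies
\begin{equation}\label{eq:tame}
|[X_c]|\le2dt\quad\text{for every }c,\qquad\text{and hence}\qquad |X(f)|\le2qdt .
\end{equation}

\subsection{The graph container}
The next lemma is a form of Sapozhenko's approximation lemma \cite{Sap}; see \cite{G19} for an exposition. The proof uses his method of a random sample followed by a greedy step. In $\cB_d$, one greedy step is enough.

\begin{lem}\label{lem:container}
Let $t\ge d$, let $|U|\le d^5t$, and let $\cL$ be one of the two layers. There is a family $\cW$ of at most $\exp(O(td^{-1/3}\ln d))$ pairs $(F,S)$, each satisfying
\[
S\sub\cL,\qquad F\sub V\setminus\cL,\qquad |S|\le|F|+4t/\sqrt d,
\]
with the following property. If $Y\sub\cL$ satisfies $N(Y)\sub U$, $|Y|\le2dt$ and $|N(Y)|\le|Y|+t$, then some $(F,S)\in\cW$ has $F\sub N(Y)$ and $Y\sub S$.
\end{lem}

\begin{proof}
We construct a pair for each such $Y$, and let $\cW$ consist of the pairs obtained. Put $G=N(Y)$, so that $|G|\le3dt$. By \eqref{eq:edges} there are at most $dt$ \emph{boundary edges}, meaning edges from $G$ to $\cL\setminus Y$. Call $u\in G$ \emph{heavy} if it has at least $\sqrt d$ neighbors in $Y$, and \emph{light} otherwise. A light vertex lies on at least $d/2$ boundary edges, so there are at most $2t$ light vertices.

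Form $R\sub G$ by keeping each vertex independently with probability $p=d^{-4/3}$. Let
\[
W=N(R)\setminus Y,\qquad F_0=N(N(R)\setminus W)=N(N(R)\cap Y)\sub G,
\]
and let $M$ be the set of heavy vertices outside $F_0$. A heavy vertex $u$ shares a neighbor in $Y$ with at least $\sqrt d(d-1)$ other vertices of $G$, since $\cB_d$ has no $4$-cycle. If any of these is in $R$, then $u\in F_0$. Also $|W|$ is at most the number of boundary edges that meet $R$. Therefore
\[
\mathbb E\big(|R|+|W|+|M|\big)\le 3pdt+pdt+3dt\,e^{-p\sqrt d(d-1)}\le5td^{-1/3}.
\]
Fix $R$ with $|R|+|W|+|M|\le5td^{-1/3}$.

Start from $F=F_0\cup M$, which contains all heavy vertices. As long as some $y\in Y$ has more than $\sqrt d$ neighbors outside $F$, add $N(y)$ to $F$. Each step adds more than $\sqrt d$ light vertices, so the set $R'$ of vertices $y$ used has size at most $2t/\sqrt d$. When the process stops, put
\[
S=\{y\in\cL:|N(y)\setminus F|\le\sqrt d\}.
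\]
Then $F\sub G$ and $Y\sub S$.

We next count the edges from $S$ to $V\setminus F$. Every vertex of $S\setminus Y$ lies on at least $d/2$ boundary edges, so $|S\setminus Y|\le2t$, and at most $2t\sqrt d$ of our edges start in $S\setminus Y$. Those that start in $Y$ end at light vertices, so they also number at most $2t\sqrt d$. Hence $d|S|\le d|F|+4t\sqrt d$, as required.

Finally, $(F,S)$ is determined by $R,W,M,R'$. These are subsets of $U\cup N(U)$ of size at most $5td^{-1/3}$, and $|U\cup N(U)|\le2d^6t$. The bound on $|\cW|$ follows from \eqref{eq:binom}.
\end{proof}

\subsection{Polymer models and the cluster expansion}\label{sec:cluster}
A \emph{polymer} is a nonempty $2$-linked subset of $V$. Write $\gamma\sim\gamma'$ if $\gamma\cup\gamma'$ is $2$-linked. A \emph{cluster} is a tuple $\Gamma=(\gamma_1,\dots,\gamma_n)$ of $n\ge1$ polymers, with repetitions allowed, such that the graph $J$ on $\{1,\dots,n\}$ with edges $\{ij:i\ne j,\ \gamma_i\sim\gamma_j\}$ is connected. Its size and weight are
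\[
\|\Gamma\|=\sum_i|\gamma_i|,\qquad
\omega(\Gamma)=\frac1{n!}\sum_{J'}(-1)^{|E(J')|}\prod_i\omega(\gamma_i),
\]
where $J'$ runs over the connected spanning subgraphs of $J$. Write $\Gamma\sim\gamma$ if $\gamma_i\sim\gamma$ for some $i$.

For a family $\cP$ of polymers, let $\Xi(\cP)=\sum_\Lambda\prod_{\gamma\in\Lambda}\omega(\gamma)$, summed over all $\Lambda\sub\cP$ in which no two distinct members are related by $\sim$. We use the Koteck\'y--Preiss theorem as formulated in \cite{JP}, taking its two auxiliary functions to be $|\gamma|$ and $|\gamma|\ln z$.

\begin{thm}[Koteck\'y and Preiss \cite{KP}]\label{thm:KP}
Let $z\ge1$, and suppose that every $\gamma\in\cP$ satisfies
\[
\sum_{\gamma'\in\cP:\ \gamma'\sim\gamma}\omega(\gamma')(ez)^{|\gamma'|}\le|\gamma|.
\]
Then, with $\Gamma$ ranging over the clusters of polymers from $\cP$, the series $\sum_\Gamma\omega(\Gamma)$ converges absolutely to $\ln\Xi(\cP)$, and $\sum_{\Gamma\sim\gamma}|\omega(\Gamma)|z^{\|\Gamma\|}\le|\gamma|$ for every $\gamma\in\cP$.
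\end{thm}

\section{Proof of Lemma \ref{lem:main}}\label{sec:main}

\subsection{Counting from lists}
Put $k=\lfloor q/2\rfloor$ and $\lambda=1+1/k$. Bernoulli's inequality $\lambda^j\ge1+j/k$ holds for all integers $j$, positive or negative. Hence
\begin{equation}\label{eq:bernoulli}
\ell\le k\lambda^{\ell-k}\qquad\text{for every integer }\ell .
\end{equation}
Note also that $k^N\lambda^{qN/2-kN}=Z_0$, whether $q$ is even or odd.

\begin{lem}\label{lem:lists}
Fix a partition, a color $c_0$ and an integer $g$. Fix sets $S_c\sub V\setminus H_c$ for all $c$, and $F_c\sub H_c$ for $c\ne c_0$. The number of colorings with
\[
X_c\sub S_c\ \text{ for all }c,\qquad F_c\sub N(X_c)\ \text{ for }c\ne c_0,\qquad |N(X_{c_0})|=g
\]
is at most $Z_0\lambda^D$, where $D=|S_{c_0}|-g+\sum_{c\ne c_0}(|S_c|-|F_c|)$.
\end{lem}

\begin{proof}
For such a coloring $f$, set $F_{c_0}=N(X_{c_0}(f))$. Each color $c$ can appear only on $S_c\cup(H_c\setminus F_c)$. Let the \emph{list} of $v$ consist of the colors for which this set contains $v$, and let $\ell(v)$ be its size. Then $\sum_v\ell(v)=qN/2+D$.

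The lists on $V\setminus H_{c_0}$ do not depend on $f$, so we color that layer first. This determines $X_{c_0}$, and with it the lists on $H_{c_0}$. These lists may depend on the first choice, but the sum of their sizes does not. We now color $H_{c_0}$. Applying \eqref{eq:bernoulli} at every vertex bounds the number of outcomes by $k^N\lambda^{qN/2+D-kN}=Z_0\lambda^D$.
\end{proof}

\subsection{The main estimate}
The two cases below are those of Sapozhenko's count of independent sets \cite{Sap,G19}. The device in Lemma~\ref{lem:lists} of revealing colors first in order to learn a neighborhood has a counterpart in \cite[Section 5]{LMP}.

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $f$ be one of the colorings to be counted. By \eqref{eq:tame}, Lemma~\ref{lem:container} applies to each set $Y=[X_c]$. It gives pairs $(F_c,S_c)$ with
\[
F_c\sub N(X_c),\qquad X_c\sub S_c,\qquad |S_c|-|F_c|\le4t/\sqrt d .
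\]
Choose a color $c_0$ with $t_{c_0}=t$, and let $g=|N(X_{c_0})|\le3dt$. Put $s=t/\ln^2d$. Since $t\ge d$, the number of possibilities for $c_0$, $g$ and the $q$ pairs is at most
\[
3qdt\cdot\exp(O(td^{-1/3}\ln d))=e^{o(s)}.
\]
Fix these data. It suffices to show that they arise from at most $Z_0e^{-\Omega(s)}$ colorings.

\smallskip
\noindent\textbf{Case 1: $|F_{c_0}|\le g-s$.}
Then $|S_{c_0}|-g\le-s+4t/\sqrt d$. By Lemma~\ref{lem:lists}, the number of colorings is at most $Z_0\lambda^{-s+4qt/\sqrt d}=Z_0e^{-\Omega(s)}$.

\smallskip
\noindent\textbf{Case 2: $|F_{c_0}|>g-s$.}
Now $N(X_{c_0})\setminus F_{c_0}$ is a subset of $U$ of size less than $s$. By \eqref{eq:binom} there are $e^{O(t/\ln d)}$ choices for it. Each choice determines $N(X_{c_0})$, and therefore also $[X_{c_0}]$, which has size $g-t$. Apply Lemma~\ref{lem:lists} with $[X_{c_0}]$ in place of $S_{c_0}$. The number of colorings is at most $e^{O(t/\ln d)}Z_0\lambda^{-t+4qt/\sqrt d}=Z_0e^{-\Omega(t)}$.
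\end{proof}

\section{Proofs of Lemmas \ref{lem:ground} and \ref{lem:flaws}}\label{sec:steps}

\subsection{Ground states}
\begin{proof}[Proof of Lemma \ref{lem:ground}]
We first show that every coloring is tame for some partition. Let $Y$ and $Y'$ be the sets of vertices of color $c$ in the two layers. The neighbors of a vertex of $[Y']$ lie in $N(Y')$, which is disjoint from $Y$. So $[Y']$ and $N(Y)$ are disjoint subsets of one layer, and
\[
|[Y]|+|[Y']|\le|N(Y)|+|[Y']|\le N/2 .
\]
Thus one of the two closures has size at most $N/4$, and we take the other layer as the home of $c$.

If $f$ is tame for a partition but not close to it, then $t(f)>N/(8qd^2)$ by \eqref{eq:tame}. So Lemma~\ref{lem:main} applies with $U=V$. Summing over $t$ and over the $2^q$ partitions, the number of colorings that are close to no partition is at most $Z_0\exp(-\Omega(N/(d^2\ln^2d)))$.

Now suppose $f$ is close to $(A,B)$ and to $(A',B')$, which may be equal. Outside a set of at most $N/(2d)$ vertices, $f$ uses colors from $A\cap A'$ on $\cL_d$ and from $B\cap B'$ on $\cL_{d-1}$. There are $e^{o(N)}$ ways to choose and color that set, so there are at most $e^{o(N)}(|A\cap A'||B\cap B'|)^{N/2}$ such colorings. Unless the two partitions are equal and principal, $|A\cap A'||B\cap B'|\le\lfloor q/2\rfloor\lceil q/2\rceil-1$, and this bound is $Z_0e^{-\Omega(N)}$.
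\end{proof}

\subsection{Large flaws}
Fix a principal partition $(A,B)$, and let $a=|A|$ and $b=|B|$. Given $X\sub V$, assign colors independently and uniformly at random, from $A$ on $(\cL_d\setminus X)\cup(\cL_{d-1}\cap X)$ and from $B$ on the remaining vertices. Only edges between $X$ and $V\setminus X$ can be monochromatic, so
\begin{equation}\label{eq:weight}
\omega(X)=(b/a)^{|X\cap\cL_d|}(a/b)^{|X\cap\cL_{d-1}|}\;\mathbb P(\text{no edge between $X$ and $V\setminus X$ is monochromatic}).
\end{equation}
Given the colors on $X$, the vertices of $N(X)\setminus X$ avoid the colors of their neighbors in $X$ independently, each with probability at most $\delta$. Since $a/b$, $b/a$ and $1/\delta$ are at most $2$, we get
\begin{equation}\label{eq:trivial}
\omega(X)\le2^{|X|}\delta^{|N(X)|-|X|}\le4^{|X|}\delta^{|N(X)|}.
\end{equation}
Let $\Sigma_m$ be the total weight of the $2$-linked sets of size $m$. By \eqref{eq:linked}, \eqref{eq:trivial} and Proposition~\ref{prop:iso}(iii),
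\begin{equation}\label{eq:fixed}
\Sigma_m=O(Nd^{2m-2}\delta^{dm})\qquad\text{for each fixed }m\ge1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:flaws}]
Recall that $N\delta^{dT}\le(4\delta^T)^d=e^{-\Omega(d)}$. So \eqref{eq:fixed} handles the sizes $T\le m<7T$. For $7T\le m\le d^4$, we use Proposition~\ref{prop:iso}(ii) in place of (iii) to get
\[
\Sigma_m\le N(4ed^2\delta^{d/6})^m\le N\delta^{dm/7}.
\]
These terms sum to $O(N\delta^{dT})$.

It remains to count the colorings $f$ whose flaw is a $2$-linked set $\gamma$ with $d^4<|\gamma|\le N/(4d)$. Such an $f$ is tame, because $|[X_c]|\le|N(X_c)|\le d|\gamma|\le N/4$. By \eqref{eq:tame}, $t=t(f)\ge d^2$. By \eqref{eq:edges} and \eqref{eq:tame},
\[
|N(N(\gamma))|\le\sum_c\big(|[X_c]|+dt\big)\le3qdt .
\]
Let $P$ be a maximal subset of $\gamma$ whose vertices are at pairwise distance at least $5$. The sets $N(N(v))$ for $v\in P$ are disjoint subsets of $N(N(\gamma))$, each of size at least $d^2/2$. Hence $|P|\le6qt/d$.

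Every vertex of $\gamma$ is within distance $4$ of $P$, so $P$ is $10$-linked. By \eqref{eq:linked}, for a given $t$ there are at most $N\exp(O(t\ln d/d))$ possibilities for $P$. The set $U$ of vertices within distance $5$ of $P$ contains $N(\gamma)$, and $|U|\le2d^5|P|\le d^5t$. By Lemma~\ref{lem:main}, the total weight of these $\gamma$ is at most
\[
\sum_{t\ge d^2}N\exp\big(O(t\ln d/d)-\Omega(t/\ln^2d)\big)=\exp\big(-\Omega(d^2/\ln^2d)\big).\qedhere
\]
\end{proof}

\section{Polymer models on $\cB_d$}\label{sec:polymer}

Keep the principal partition fixed. As in \cite{JKP,JK,LMP}, we regard the components of the flaw as polymers. For distinct components $\gamma$ of a set $X$, the sets $\gamma\cup N(\gamma)$ are disjoint. So \eqref{eq:weight} gives
\begin{equation}\label{eq:product}
\omega(X)=\prod_{\gamma\text{ a component of }X}\omega(\gamma).
\end{equation}
Fix an integer $K\ge T$, and let $\cP_K$ be the family of polymers with fewer than $K$ vertices. Let $\mathcal X$ be the family of sets of size at most $N/(4d)$, and let $\mathcal X_K$ be the family of sets whose components all lie in $\cP_K$. Write $\omega(\mathcal F)$ for the total weight of a family $\mathcal F$. Then exactly $Z_0\,\omega(\mathcal X)$ colorings are close to our partition, and $\Xi(\cP_K)=\omega(\mathcal X_K)$ by \eqref{eq:product}.

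\subsection{Reduction to bounded polymers}
\begin{lem}\label{lem:reduce}
For fixed $K\ge T$ we have $\omega(\mathcal X\setminus\mathcal X_K)\le e^{-\Omega(d)}\omega(\mathcal X)$ and $\omega(\mathcal X_K\setminus\mathcal X)\le e^{-\Omega(d)}\omega(\mathcal X_K)$. Consequently $\omega(\mathcal X)=(1\pm e^{-\Omega(d)})\,\Xi(\cP_K)$.
\end{lem}

\begin{proof}
Both families are closed under deleting a component. So by \eqref{eq:product}, if a set is drawn from either family with probability proportional to its weight, then a given $\gamma$ is one of its components with probability at most $\omega(\gamma)$.

The first inequality now follows from Lemma~\ref{lem:flaws} and a union bound. A set drawn from $\mathcal X_K$ has expected size at most $\sum_{m<K}m\Sigma_m$, which is $O(N\delta^d)$ by \eqref{eq:fixed}. By Markov's inequality it lies outside $\mathcal X$ with probability $O(d\delta^d)$, which gives the second inequality.
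\end{proof}

\subsection{Truncating the expansion}
Let $L_j=\sum_{\|\Gamma\|=j}\omega(\Gamma)$, a finite sum over all clusters of size $j$. For fixed $j$ and large $d$, these are the terms $L_{A,B}(j)$ of \cite{LMP}.

\begin{lem}\label{lem:tail}
For fixed $r\ge1$ and $K\ge\max\{r,T\}$,
\[
\ln\Xi(\cP_K)=\sum_{j=1}^{r-1}L_j+O(Nd^{2r-2}\delta^{dr}).
\]
\end{lem}

\begin{proof}
By \eqref{eq:trivial} and Proposition~\ref{prop:iso}(iii), every $\gamma\in\cP_K$ has $\omega(\gamma)\le(4\delta^{d-K})^{|\gamma|}$. Take $z=(8e^2d^2\delta^{d-K})^{-1}\ge1$. By \eqref{eq:linked}, for each vertex $v$,
\[
\sum_{\gamma'\in\cP_K:\ v\in\gamma'}\omega(\gamma')(ez)^{|\gamma'|}\le\sum_{m\ge1}(ed^2)^{m-1}(2ed^2)^{-m}=\frac1{ed^2}.
\]
If $\gamma'\sim\gamma$, then $\gamma'$ contains one of the at most $(d^2+1)|\gamma|$ vertices within distance $2$ of $\gamma$. So the hypothesis of Theorem~\ref{thm:KP} holds for $\cP_K$.

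Sum the conclusion of that theorem over the $N$ polymers $\{v\}$. Each cluster $\Gamma$ satisfies $\Gamma\sim\{v\}$ for at least $d^2$ vertices $v$, so $\sum_\Gamma|\omega(\Gamma)|z^{\|\Gamma\|}\le N/d^2$, where the sum is over clusters of polymers from $\cP_K$. Those with $\|\Gamma\|\ge r$ therefore contribute at most $Nd^{-2}z^{-r}=O(Nd^{2r-2}\delta^{dr})$ in absolute value. Since $K\ge r$, every cluster of size less than $r$ uses only polymers from $\cP_K$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

Let $p_q$ be the number of principal partitions, so that $p_q=\binom q{q/2}$ for even $q$ and $p_q=2\binom q{\lfloor q/2\rfloor}$ for odd $q$. Any two of them are related by permuting the colors and possibly exchanging the layers. So $\omega(\mathcal X)$ and the $L_j$ do not depend on which one is chosen. For even $q$, the following is \cite[Theorem 7.1]{LMP}.

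\begin{thm}\label{thm:full}
For fixed $q\ge3$ and $r\ge1$,
\[
c_q(\cB_d)=(1\pm e^{-\Omega(d)})\,p_qZ_0\exp\Big(\sum_{j=1}^{r-1}L_j+O(Nd^{2r-2}\delta^{dr})\Big).
\]
In particular, $c_q(\cB_d)\sim p_qZ_0\exp(L_1+\dots+L_{T(q)-1})$.
\end{thm}

\begin{proof}
The sum $p_qZ_0\,\omega(\mathcal X)$ counts each coloring once for every principal partition to which it is close. By Lemma~\ref{lem:ground}, it differs from $c_q(\cB_d)$ by at most $2^qZ_0e^{-N/d^3}\le2^qe^{-N/d^3}c_q(\cB_d)$. Now apply Lemmas~\ref{lem:reduce} and~\ref{lem:tail} with $K=\max\{r,T\}$. For $r=T$ the error in the exponent is $e^{-\Omega(d)}$.
\end{proof}

It remains to compute $L_1$ and $L_2$. When $|X|\le2$, the edges between $X$ and $V\setminus X$ form a forest. The probability in \eqref{eq:weight} is then a product, with a factor $1-1/b$ for each such edge at $X\cap\cL_d$ and a factor $1-1/a$ for each such edge at $X\cap\cL_{d-1}$. Thus single vertices of $\cL_d$ and $\cL_{d-1}$ have weights
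\[
w_1=(b/a)(1-1/b)^d\qquad\text{and}\qquad w_2=(a/b)(1-1/a)^d,
\]
respectively. A pair $\{u,v\}$ at distance $2$ has weight $\omega(\{u\})\omega(\{v\})$. Each of the $Nd/2$ adjacent pairs has weight $\rho^{d-1}$, where $\rho=(1-1/a)(1-1/b)$, while $w_1w_2=\rho^d$.

A cluster of size $2$ is either one polymer $\{u,v\}$, or an ordered pair $(\{u\},\{v\})$ with $u$ and $v$ at distance $0$, $1$ or $2$. The latter has weight $-\frac12\omega(\{u\})\omega(\{v\})$. The contributions from distance $2$ cancel, and we obtain
\[
L_1=\frac N2(w_1+w_2),\qquad L_2=-\frac N4(w_1^2+w_2^2)+\frac{Nd}2(\rho^{d-1}-\rho^d).
\]

\begin{proof}[Proof of Theorem \ref{thm:count}]
For even $q$ we have $Z_0=(q/2)^N$, $\delta=1-2/q$, $w_1=w_2=\delta^d$ and $\rho=\delta^2$. Hence $L_1+L_2=\Phi(q,d)$. Apply Theorem~\ref{thm:full} with $r=3$. Since $\Phi(q,d)\sim N\delta^d\to\infty$, the total error in the exponent, $O(Nd^4\delta^{3d})+o(1)$, is $o(\Phi(q,d))$. For $q=4$ we have $\delta=1/2$, and this error is $o(1)$.
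\end{proof}

For $q=3$ take $(a,b)=(1,2)$. Then $L_1=N2^{-d}$, $L_2=-N4^{-d}=o(1)$ and $T(3)=3$, which gives \eqref{eq:three}.

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

By Lemma~\ref{lem:ground}, all but an $e^{-N/d^3}$ fraction of the colorings are close to a principal partition. By the first inequality of Lemma~\ref{lem:reduce} with $K=T$, only an $e^{-\Omega(d)}$ fraction of the colorings close to a given principal partition have a flaw component with $T$ or more vertices. Summing over the $p_q$ principal partitions proves the theorem. \qed

\end{document}
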